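\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[lem]{Remarks}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[On the size of chaos, one particle at a time]{On the size of chaos, one particle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $N$ classical particles with a smooth mean-field interaction and independent initial data, Duerinckx proved that the $(m+1)$-particle correlation function is $O(N^{-m})$ in $W^{-2m,1}$, with a constant that grows exponentially in time. We give a short and elementary proof of this theorem. The initial data are averaged out one at a time, and the law of total cumulance yields a triangular recursion for the correlation functions themselves, which is estimated by induction. The only dynamical estimate is a Gr\"onwall bound on the derivatives of trajectories with respect to the weights of the particles. Neither Glauber calculus nor the empirical measure is used, and the constants do not depend on the initial law.
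\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General overview}
Let $N$ particles $z_i=(x_i,v_i)$ move in the phase space $\D:=\T^d\times\R^d$ according to
\begin{equation}\label{eq:Newton}
\frac{d}{dt}x_i=v_i,\qquad\frac{d}{dt}v_i=-\frac1N\sum_{l\ne i}\nabla V(x_i-x_l),\qquad z_i|_{t=0}=z_i^\circ,
\end{equation}
where $V:\T^d\to\R$ is smooth and where $z_1^\circ,\ldots,z_N^\circ$ are independent with common law~$F^\circ$. The law $F_N^t$ of $(z_1^t,\ldots,z_N^t)$ is the solution of the Liouville equation
\begin{equation}\label{eq:Liouville}
\partial_tF_N+\sum_{i}v_i\cdot\nabla_{x_i}F_N=\frac1N\sum_{i\ne l}\nabla V(x_i-x_l)\cdot\nabla_{v_i}F_N,\qquad F_N|_{t=0}=(F^\circ)^{\otimes N}.
\end{equation}
It is symmetric, and we write $F_N^{n}$ for the joint law of any $n$ distinct particles. As $N\uparrow\infty$, this marginal converges to the $n$-th tensor power of the solution of the Vlasov equation~\cite{BH,Dob}. Bogolyubov's corrections to this limit~\cite{Bog} rest on a finer prediction: the part of $F_N^{m+1}$ that is not accounted for by smaller groups of particles, called the correlation function $G_N^{m+1}$, should satisfy
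\begin{equation}\label{eq:order}
G_N^{m+1}=O(N^{-m}).
\end{equation}

When the interaction acts as a bounded operator, sharp correlation estimates can be extracted from the BBGKY hierarchy~\cite{PPS}. For~\eqref{eq:Newton}, each level of the hierarchy involves a derivative of the next one, which prevents a direct iteration. Duerinckx~\cite{D} overcame this obstacle and proved~\eqref{eq:order} by applying a discrete stochastic calculus, known as Glauber calculus, to the empirical measure. For particles with diffusion, the order~\eqref{eq:order} has since been obtained in~\cite{HCR,BD,Xie,BDM}. Without diffusion, Khoury and Jabin~\cite{KJ} have recently bounded a linear variant of the $n$-particle correlation by $O(N^{-n/2})$ in a strong norm for short times. The purpose of this note is to give a much shorter proof of the theorem of~\cite{D}.

\subsection{Main result}
For $1\le n\le N$, the $n$-particle correlation function is
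\begin{equation}\label{eq:def-G}
G_N^n(z_1,\ldots,z_n):=\sum_{\pi\vdash[n]}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{A\in\pi}F_N^{|A|}(z_A),
\end{equation}
where the sum is over the partitions of $[n]:=\{1,\ldots,n\}$, where $z_A:=(z_i)_{i\in A}$, and where the product is a tensor product of measures. Its size is measured in the norms\footnote{For $X\in L^1$, truncating and mollifying test functions shows that~\eqref{eq:def-norm} is the norm of $X$ in $(W^{k,\infty})^*$, as in~\cite[Section~4]{D}. By the Hahn--Banach theorem, it is also the infimum of $\sum_\alpha\|g_\alpha\|_{L^1}$ over all representations $X=\sum_{|\alpha|\le k}\nabla^\alpha g_\alpha$.}
\begin{equation}\label{eq:def-norm}
\|X\|_{W^{-k,1}(\D^n)}:=\sup\Big\{|\langle X,\Phi\rangle|\,:\,\Phi\in C^\infty_c(\D^n),\ \|\nabla^\alpha\Phi\|_{L^\infty}\le1\text{ for all }|\alpha|\le k\Big\}.
\end{equation}

\begin{theor}[Size of chaos]\label{th:main}
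Let $V:\T^d\to\R$ be smooth, let $F^\circ$ be a probability measure on $\D$, and let $F_N$ be the solution of~\eqref{eq:Liouville}. For all $0\le m\le N-1$ and $t\ge0$,
\begin{equation}\label{eq:main}
\|G_N^{m+1;\,t}\|_{W^{-2m,1}(\D^{m+1})}\,\le\,\frac1{N^m}\,C_me^{C_mt},
\end{equation}
with a constant $C_m$ depending only on $d$, $m$, and $\|\nabla V\|_{W^{m,\infty}(\T^d)}$.
\end{theor}

\begin{rems}$ $
\begin{enumerate}[(i)]
\item \emph{Assumptions:}\\
This contains~\cite[Theorem~1]{D}, where $V$ is even, $F^\circ$ is a smooth compactly supported density, and $C_m$ also depends on $\int_\D|v|^{2m}dF^\circ$. The norm, the rate, the time growth, and the number of derivatives of $V$ are the same.
\item \emph{Test functions:}\\
The argument in~\cite{D} is carried out for tensor powers $\phi^{\otimes(m+1)}$, whereas the one below handles arbitrary test functions directly. The mixed-norm bound used for the applications in~\cite{D} is recovered as well, see Remark~\ref{rem:mixed}.
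\end{enumerate}
\end{rems}

\subsection{Strategy and earlier work}
The proof in~\cite{D} has three parts:
\begin{enumerate}[(a)]
\item higher-order Poincar\'e inequalities, based on $L^p$ bounds for the inverse Glauber Laplacian and on iterated Helffer--Sj\"ostrand formulas for cumulants;
\item Gr\"onwall estimates on iterated finite differences of trajectories, with a precise count of the powers of $N$;
\item a combinatorial passage from cumulants of the empirical measure to correlations.
\end{enumerate}
Here, (a) is replaced by one classical identity, (b) becomes a bound on ordinary derivatives with no power of $N$ in it, and (c) is not needed.

We view $G_N^{n}$ as the joint cumulant of the random Dirac masses $\delta_{z_1^t},\ldots,\delta_{z_n^t}$. For $n\ge2$, this cumulant vanishes if all initial data are frozen, and we unfreeze them one after the other. Unfreezing $z_j^\circ$ adds cumulants, with respect to $z_j^\circ$ alone, of the correlations of \emph{smaller} groups $A$ that partition $[n]$. By induction each of these correlations has size $N^{1-|A|}$. If $j\notin A$, only a part of size $N^{-|A|}$ depends on $z_j^\circ$, because particle~$j$ has weight $\frac1N$. Step $j$ thus contributes $N^{-n}$ if $j>n$ and $N^{1-n}$ if $j\le n$, for a total of $O(N^{1-n})$.

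The ingredients have well-known precedents. Combining the independence of the data with a Gr\"onwall sensitivity estimate, in place of the hierarchy, is the idea of~\cite{D}. Differentiating trajectories with respect to the mass distribution goes back to Braun and Hepp~\cite{BH}, and switching off one particle is the usual cavity argument. The law of total cumulance is due to Brillinger~\cite{Bri}, and recursions for conditional cumulants along a filtration appear in~\cite{LRV,FGR,FM}. Closest to our probabilistic argument are the cumulant bounds of Isaev, McKay, and Zhang~\cite{IMZ} and of Isaev~\cite{I} for a scalar function of independent variables in terms of its mixed differences; the proof in~\cite{I} also averages one variable at a time. Those bounds are counterparts of~(a) and are not used here. Our contribution is the induction of Proposition~\ref{prop:main}, which closes directly on the correlation functions.

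\subsection*{Plan of the article}
Section~\ref{sec:cum} proves the three elementary properties of cumulants that we need, and Section~\ref{sec:sens} contains the Gr\"onwall estimate. Theorem~\ref{th:main} is deduced in Section~\ref{sec:proof}.

\subsection*{Notation}
\begin{enumerate}[$\bullet$]
\item The integer $m$ is fixed. Constants $C_m\ge1$ may change from line to line and depend only on $d$, $m$, and $\|\nabla V\|_{W^{m,\infty}(\T^d)}$.
\item We write $\pi\vdash P$ if $\pi$ is a partition of $P$ into nonempty blocks, and $|\pi|$ for the number of blocks. Variables keep their labels in tensor products, so the order of the factors is immaterial.
\item $\E_j$ is integration of $z_j^\circ$ against $F^\circ$, the other data being frozen, and $\E_{\le j}:=\E_j\cdots\E_1$. Thus $\E_{\le0}$ is the identity and $\E_{\le N}$ is the full expectation.
\item If a distribution $X$ depends on the initial data, and possibly on the weights $w$ of Section~\ref{sec:sens}, then $\|X\|_{-k}$ is the supremum of its norm~\eqref{eq:def-norm} over all data and weights. This quantity is nonincreasing in $k$.
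\end{enumerate}

\section{Cumulants with respect to initial data}\label{sec:cum}
A \emph{random distribution} is a distribution $X$ that depends measurably on the initial data, with $\|X\|_{-k}<\infty$ for some $k$. Its averages are defined by $\langle\E_jX,\Phi\rangle:=\E_j\langle X,\Phi\rangle$, so that
\begin{equation}\label{eq:contr}
\|\E_jX\|_{-k}\le\|X\|_{-k}.
\end{equation}
Let $(X_a)_{a\in P}$ be a nonempty finite family of random distributions in disjoint sets of variables. Its joint cumulant with respect to $z_j^\circ$ is the multilinear expression
\begin{equation}\label{eq:def-kappa}
\kappa_j(X_a:a\in P):=\sum_{\rho\vdash P}(-1)^{|\rho|-1}(|\rho|-1)!\bigotimes_{Q\in\rho}\E_j\Big[\bigotimes_{a\in Q}X_a\Big].
\end{equation}
By M\"obius inversion (see e.g.~\cite{Speed}), the cumulants of the family and of its subfamilies are the unique solution of the moment-cumulant relations
\begin{equation}\label{eq:cluster}
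\E_j\Big[\bigotimes_{a\in S}X_a\Big]=\sum_{\rho\vdash S}\bigotimes_{Q\in\rho}\kappa_j(X_a:a\in Q),\qquad\varnothing\ne S\subset P.
\end{equation}
We define $\kappa_{\le j}$ in the same way, with $\E_{\le j}$ in place of $\E_j$. The following facts are classical.

\begin{lem}[Properties of cumulants]\label{lem:cum}
Let $1\le j\le N$.
\begin{enumerate}[(i)]
\item If $|P|\ge2$, then $\kappa_j(X_a:a\in P)$ is unchanged when a random distribution that does not depend on $z_j^\circ$ is subtracted from one of the $X_a$. Moreover, $\kappa_{\le0}(X_a:a\in P)=0$.
\item \emph{Law of total cumulance~\cite{Bri}:} With $Y_A:=\kappa_{\le j-1}(X_a:a\in A)$,
\[\kappa_{\le j}(X_a:a\in P)=\sum_{\pi\vdash P}\kappa_j(Y_A:A\in\pi).\]
\item If $|P|\le m+1$ and $k\ge\sum_{a\in P}k_a$, then
\[\|\kappa_j(X_a:a\in P)\|_{-k}\le C_m\prod_{a\in P}\|X_a\|_{-k_a}.\]
\end{enumerate}
\end{lem}

\begin{proof}
For~(i), by multilinearity, it suffices to show that the cumulant vanishes if some $X_a$ factors out of all the averages in~\eqref{eq:def-kappa}, which is automatic for $\E_{\le0}$. A partition of $P\setminus\{a\}$ with $r\ge1$ blocks extends to $P$ either by adding the block $\{a\}$ or by putting $a$ in one of the $r$ blocks. All these extensions give the same product, and their coefficients add up to $(-1)^rr!+r(-1)^{r-1}(r-1)!=0$.

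For~(ii), we apply~\eqref{eq:cluster} first to $\E_{\le j-1}$ and then to $\E_j$. For $\varnothing\ne S\subset P$, this gives
\[\E_{\le j}\Big[\bigotimes_{a\in S}X_a\Big]
=\sum_{\pi\vdash S}\sum_{\rho\vdash\pi}\bigotimes_{Q\in\rho}\kappa_j(Y_A:A\in Q)
=\sum_{\sigma\vdash S}\bigotimes_{T\in\sigma}\Big(\sum_{Q\vdash T}\kappa_j(Y_A:A\in Q)\Big),\]
where the blocks of $\sigma$ are the sets $T=\bigcup_{A\in Q}A$ for $Q\in\rho$. These are the moment-cumulant relations for $\E_{\le j}$, so~(ii) follows by uniqueness.

For~(iii), by~\eqref{eq:contr} and~\eqref{eq:def-kappa}, it suffices to check that $\|X\otimes Y\|_{-(k+l)}\le\|X\|_{-k}\|Y\|_{-l}$. Let all derivatives of a test function $\Phi$ of order at most $k+l$ be bounded by $1$. Then all derivatives of $\Psi(z):=\langle Y,\Phi(z,\cdot)\rangle$ of order at most $k$ are bounded by $\|Y\|_{-l}$, and $\langle X\otimes Y,\Phi\rangle=\langle X,\Psi\rangle$.
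\end{proof}

\section{Sensitivity to the weights of the particles}\label{sec:sens}
We give each particle $l$ a weight $w_l\in[0,\frac1N]$. From now on, $(z_i^t)_i$ denotes the solution of
\begin{equation}\label{eq:weighted}
\frac{d}{dt}x_i=v_i,\qquad\frac{d}{dt}v_i=-\sum_{l\ne i}w_l\nabla V(x_i-x_l),\qquad z_i|_{t=0}=z_i^\circ.
\end{equation}
It is global and depends smoothly on the data and on $w=(w_l)_l$. The choice $w\equiv\frac1N$ gives back~\eqref{eq:Newton}. If $w_j=0$, the equations for the particles other than $j$ form a closed system, so
\begin{equation}\label{eq:cavity}
z_i^t|_{w_j=0}\ \text{ does not depend on $z_j^\circ$, for all $i\ne j$.}
\end{equation}
For a set $J\subset[N]$, we write $\partial_J:=\prod_{l\in J}\frac{\partial}{\partial w_l}$, with $\partial_\varnothing$ the identity.

\begin{lem}[Derivatives in the weights]\label{lem:sens}
For all $i\in[N]$, $t\ge0$, and $J\subset[N]$ with $|J|\le m$,
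\[\|\partial_J\delta_{z_i^t}\|_{-|J|}\le C_me^{C_mt}.\]
If $J\ne\varnothing$, then also $|\partial_Jz_i^t|\le C_me^{C_mt}$ for all data and weights.
\end{lem}

\begin{proof}
For $J\ne\varnothing$, set $u_J:=\max_i|\partial_Jz_i|$ and $U_J:=\sum_{\pi\vdash J}\prod_{I\in\pi}u_I$, and let $U_\varnothing:=1$. For a smooth function $h$, and for $y=z_i$ or $y=x_i-x_l$, the chain rule gives
\begin{equation}\label{eq:chain}
|\partial_J(h(y))|\le C_m\|h\|_{W^{|J|,\infty}}\,U_J.
\end{equation}
Let $J\ne\varnothing$. Differentiating~\eqref{eq:weighted}, we get $\frac d{dt}\partial_Jx_i=\partial_Jv_i$ and
\[\frac d{dt}\partial_Jv_i=-\sum_{l\ne i}w_l\,\partial_J\big(\nabla V(x_i-x_l)\big)-\sum_{l\in J\setminus\{i\}}\partial_{J\setminus\{l\}}\big(\nabla V(x_i-x_l)\big),\]
with zero initial values. Since $\sum_lw_l\le1$, it follows from~\eqref{eq:chain} that
\[u_J^t\le C_m\int_0^t\Big(U_J^s+\sum_{l\in J}U_{J\setminus\{l\}}^s\Big)ds.\]
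The integrand is $u_J^s$ plus a polynomial in the $u_I^s$ with $\varnothing\ne I\subsetneq J$, whose degree and coefficients are bounded in terms of $m$. Induction on $|J|$ and Gr\"onwall's inequality thus give $u_J^t\le C_me^{C_mt}$. Hence $U_J^t\le C_me^{C_mt}$, and we conclude by applying~\eqref{eq:chain} to $\langle\partial_J\delta_{z_i^t},\Phi\rangle=\partial_J(\Phi(z_i^t))$.
\end{proof}

\section{Estimates on correlations}\label{sec:proof}
We now prove Theorem~\ref{th:main}. Fix $t\ge0$. For $\varnothing\ne B\subset[N]$ and $0\le j\le N$, consider the signed measure on $\D^B$ given by
\[H_j^B:=\kappa_{\le j}(\delta_{z_i^t}:i\in B).\]
This is the correlation function of the particles in $B$ when only the first $j$ data are random. It depends on the weights and on the frozen data $z_{j+1}^\circ,\ldots,z_N^\circ$. Comparing~\eqref{eq:def-G} with~\eqref{eq:def-kappa}, we see that
\[H_N^{[m+1]}\big|_{w\equiv1/N}=G_N^{m+1;\,t}.\]
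Theorem~\ref{th:main} is therefore the case $B=[m+1]$, $j=N$, $J=\varnothing$ of the next statement.

\begin{prop}\label{prop:main}
Let $\varnothing\ne B\subset[N]$, $0\le j\le N$, and $J\subset\{j+1,\ldots,N\}$, with $|B|+|J|\le m+1$. Then
\begin{equation}\label{eq:ind}
\|\partial_JH_j^B\|_{-(2|B|-2+|J|)}\le C_me^{C_mt}N^{1-|B|}.
\end{equation}
\end{prop}

\begin{proof}
Tested against $\Phi$, each measure below is a finite linear combination of integrals, with respect to powers of $F^\circ$, of $\Phi$ evaluated along trajectories of~\eqref{eq:weighted}. Lemma~\ref{lem:sens} allows us to differentiate under these integrals. Hence $\partial_J$ commutes with averages and obeys the Leibniz rule on tensor products.

We use induction on $|B|$, for all $j$ and $J$ at once. If $B=\{i\}$, then $H_j^B=\E_{\le j}\delta_{z_i^t}$, and~\eqref{eq:ind} follows from~\eqref{eq:contr} and Lemma~\ref{lem:sens}. Let now $|B|\ge2$, assume~\eqref{eq:ind} for all smaller sets, and put $k:=2|B|-2+|J|$. By Lemma~\ref{lem:cum}(i) we have $H_0^B=0$, so we may assume $j\ge1$.

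\step1 Averaging out one particle.\\
For $\varnothing\ne A\subsetneq B$, define
\[X^A:=\begin{cases}H_{j-1}^A&\text{if }j\in A,\\[1mm] H_{j-1}^A-H_{j-1}^A|_{w_j=0}&\text{if }j\notin A.\end{cases}\]
By~\eqref{eq:cavity}, the subtracted term does not depend on $z_j^\circ$. We apply Lemma~\ref{lem:cum}(ii), set apart the partition with one block, and use Lemma~\ref{lem:cum}(i) in all other terms. This yields
\begin{equation}\label{eq:rec}
H_j^B=\E_jH_{j-1}^B+\sum_{\pi\vdash B,\ |\pi|\ge2}\kappa_j(X^A:A\in\pi).
\end{equation}
We claim that for all $I\subset J$,
\begin{equation}\label{eq:XA}
\|\partial_IX^A\|_{-(2|A|-1+|I|)}\le C_me^{C_mt}N^{-|A|+\ind_{j\in A}}.
\end{equation}
If $j\in A$, this follows from the induction hypothesis for $(A,j-1,I)$. If $j\notin A$, we use that $j\notin I$ to write
\[\partial_IX^A=\int_0^{w_j}\big(\partial_{I\cup\{j\}}H_{j-1}^A\big)\big|_{w_j=s}\,ds.\]
The induction hypothesis applies to $(A,j-1,I\cup\{j\})$, because $I\cup\{j\}\subset\{j,\ldots,N\}$ and $|A|+|I|+1\le|B|+|J|$. As $w_j\le\frac1N$, it gives~\eqref{eq:XA}.

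\step2 Summing over particles.\\
Let $\pi\vdash B$ with $|\pi|\ge2$. By the Leibniz rule, $\partial_J\kappa_j(X^A:A\in\pi)$ is the sum of the cumulants $\kappa_j(\partial_{I_A}X^A:A\in\pi)$ over the $|\pi|^{|J|}$ ways to split $J$ into disjoint, possibly empty, sets $(I_A)_{A\in\pi}$. In each term, the orders and the exponents of $N$ in~\eqref{eq:XA} add up to
\[\sum_{A\in\pi}\big(2|A|-1+|I_A|\big)=2|B|-|\pi|+|J|\le k,\qquad\sum_{A\in\pi}\big(-|A|+\ind_{j\in A}\big)=-|B|+\ind_{j\in B}.\]
Applying $\partial_J$ to~\eqref{eq:rec}, and using~\eqref{eq:contr} and Lemma~\ref{lem:cum}(iii), we obtain
\[\|\partial_JH_j^B\|_{-k}\le\|\partial_JH_{j-1}^B\|_{-k}+C_me^{C_mt}N^{-|B|+\ind_{j\in B}}.\]
The same inequality holds, with the same constant, when $j$ is replaced by any $l\in[j]$, since then $J\subset\{l+1,\ldots,N\}$. Summing over $l$ and recalling that $H_0^B=0$, we find
\[\|\partial_JH_j^B\|_{-k}\le C_me^{C_mt}N^{-|B|}\sum_{l=1}^NN^{\ind_{l\in B}}\le(1+|B|)\,C_me^{C_mt}N^{1-|B|}.\]
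This proves~\eqref{eq:ind}, and Theorem~\ref{th:main} follows.
\end{proof}

\begin{rem}[Mixed norms]\label{rem:mixed}
The applications in~\cite{D} rely on a variant of~\eqref{eq:main} in which each particle receives at least one of the $2m$ derivatives. To obtain it, for distributions on $\D^B$ and $k\ge|B|$, replace the condition $|\alpha|\le k$ in~\eqref{eq:def-norm} by $\sum_{i\in B}\max\{|\alpha_i|,1\}\le k$, where $\alpha_i$ is the multi-index acting on $z_i$. This changes nothing for $|B|=1$. The new norms still decrease with $k$ and satisfy~\eqref{eq:contr} and Lemma~\ref{lem:cum}(iii), with the same proofs. Since $2|A|-1\ge|A|$ in~\eqref{eq:XA}, and $2|B|-2\ge|B|$ for $|B|\ge2$, the induction applies unchanged. For $m\ge1$, testing with $\phi^{\otimes(m+1)}$ then gives
\[\big|\big\langle G_N^{m+1;\,t},\phi^{\otimes(m+1)}\big\rangle\big|\le\frac1{N^m}\,C_me^{C_mt}\sum_{\substack{a_1,\ldots,a_{m+1}\ge1\\ a_1+\cdots+a_{m+1}=2m}}\ \prod_{i=1}^{m+1}\|\phi\|_{W^{a_i,\infty}(\D)},\]
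which is~\cite[Proposition~4.1]{D}.
\end{rem}

\end{document}
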